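\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title[A short proof of the excess charge bound]{A short proof of the excess charge bound for pseudo-relativistic Hartree-Fock atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dall'Acqua and Solovej that the excess charge and the ionization energy of a pseudo-relativistic Hartree-Fock atom are bounded uniformly in the nuclear charge $Z$ and the fine structure constant $\alpha$, for $Z\alpha\leq\kappa<2/\pi$. The maximum principle is applied directly to the Hartree-Fock potential. Neither Thomas-Fermi theory nor semiclassical asymptotics is needed.
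\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

According to the ionization conjecture, a nucleus of charge $Z$ binds at most $Z+Q$ electrons, with $Q$ independent of $Z$. For Schr\"odinger atoms the classical bounds on the number of electrons are $2Z+1$ (see \cite{L}) and $Z+O(Z^{a})$ with $a<1$ (see \cite{FS}, \cite{SeSiSo}). Solovej proved the conjecture in reduced Hartree-Fock theory \cite{Sol91} and then in Hartree-Fock theory \cite{Sol}. Dall'Acqua and Solovej \cite{DS} extended the latter result to a pseudo-relativistic kinetic energy, and the purpose of this paper is to give a simpler proof of their theorem. A recent preprint of OpenAI \cite{OAI} gives a proof of the conjecture, for strict binding, in the non-relativistic Schr\"odinger theory. That statement does not cover the model studied here.

In atomic units the Hamiltonian of the pseudo-relativistic atom with $N$ electrons is
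\begin{equation*}
H=\sum_{i=1}^{N}\Big(T_i-\frac{Z}{|\bx_i|}\Big)+\sum_{i<j}\frac{1}{|\bx_i-\bx_j|},
\qquad
T:=\alpha^{-1}\big(\sqrt{-\Delta+\alpha^{-2}}-\alpha^{-1}\big).
\end{equation*}
The one-particle space is $L^2(\R^3;\C^q)$, and the number $q$ of spin states is fixed throughout. Hartree-Fock (HF) theory tests $H$ only on Slater determinants $u_1\wedge\dots\wedge u_N$ of orthonormal orbitals $u_i\in H^{1/2}(\R^3;\C^q)$. Let $\gamma$ be the orthogonal projection onto the span of the orbitals and let $\rho_\gamma=\sum_i|u_i|^2$. The expectation of $H$ then equals
\begin{equation*}
\mathcal{E}^{\rm HF}(\gamma)=\Tr\Big[\Big(T-\frac{Z}{|\bx|}\Big)\gamma\Big]
+\frac12\iint\frac{\rho_\gamma(\bx)\rho_\gamma(\by)-|\gamma(\bx,\by)|^2}{|\bx-\by|}\,d\bx\, d\by ,
\end{equation*}
where $|\gamma(\bx,\by)|$ is the Hilbert-Schmidt norm of the $q\times q$ matrix $\sum_iu_i(\bx)u_i(\by)^*$. We write $E^{\rm HF}(N,Z,\alpha)$ for the infimum over all such $\gamma$. A projection attaining it is called a HF-minimizer.

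We prove the following result, which is \cite[Theorem 1.1]{DS}.

\begin{theorem}\label{charge}
For every $0<\kappa<2/\pi$ there is a constant $Q$ with the following property. If $Z\geq1$, $\alpha>0$, $Z\alpha\leq\kappa$, and there is a HF-minimizer with $N$ electrons, then $N\leq Z+Q$.
\end{theorem}

The proofs in \cite{Sol} and \cite{DS} show that the screened HF-potential is asymptotically equal to the one of Thomas-Fermi (TF) theory. This takes semiclassical upper and lower bounds with matching constants, a family of exterior TF-problems, their Sommerfeld asymptotics, and a bootstrap that carries the comparison from one length scale to the next. The later proofs for related density matrix models follow the same scheme \cite{Kehle}, \cite{FNV}. The short proof in \cite{FNV} also relies on a radial density, which a HF-minimizer need not have. Here all four ingredients are replaced by two applications of the maximum principle. We describe these after collecting the basic properties of minimizers.

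\subsection{Notation}

From now on $Z$, $\alpha$ and $\kappa$ are as in Theorem~\ref{charge}. The word \emph{constant} means a positive number depending only on $\kappa$ and $q$, and $C$ is a constant that may change from line to line. The open ball with center $\bx$ and radius $s$ is $B(\bx,s)$, and $\langle F\rangle_{\bx,s}$ is the mean of $F$ over its boundary. We write $\|\cdot\|$ for the $L^2$-norm. Expressions such as $(f,Tg)$ and $\Tr[T\gamma]$ are meant in the sense of forms. With $\bp=-i\nabla$ we have
\begin{equation}\label{symbol}
0\leq T=\frac{|\bp|^2}{1+\sqrt{1+\alpha^2|\bp|^2}}\leq\tfrac12|\bp|^2 .
\end{equation}
We use the inequalities of Kato \cite[Ch.~V, (5.33)]{Kato} and Hardy: for every $\by\in\R^3$,
\begin{equation}\label{kato}
|\bx-\by|^{-1}\leq\tfrac{\pi}{2}|\bp|,\qquad |\bx-\by|^{-2}\leq4|\bp|^2 .
\end{equation}
Beyond these, the proof of Theorem~\ref{charge} takes for granted only the spectrum of hydrogen, the integral formula \eqref{kernel} for $T$, and elementary potential theory.

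\subsection{Hartree-Fock minimizers}

Fix a HF-minimizer $\gamma$ with $N\geq1$ electrons and put $\rho=\rho_\gamma$. Since $\gamma$ is a projection,
\begin{equation}\label{pair}
\rho_2(\bx,\by):=\rho(\bx)\rho(\by)-|\gamma(\bx,\by)|^2\geq0,
\qquad
\int|\gamma(\bx,\by)|^2\,d\by=\rho(\bx).
\end{equation}

\begin{definition}
The screened nuclear potential and the number of exterior electrons at radius $r>0$ are
\begin{equation*}
\Phi_r(\bx):=\frac{Z}{|\bx|}-\int_{|\by|<r}\frac{\rho(\by)}{|\bx-\by|}\,d\by,
\qquad
M(r):=\int_{|\by|>r}\rho(\by)\,d\by .
\end{equation*}
The mean field potential is $\varphi:=\Phi_\infty$. The exchange operator $\cK$ is the operator with kernel $\gamma(\bx,\by)|\bx-\by|^{-1}$.
\end{definition}

For $0<r\leq\infty$ the integral in $\Phi_r$ is continuous on $\R^3$ and tends to zero at infinity. Indeed, this is true for orbitals in $C_0^\infty$, and by Kato's inequality convergence of the orbitals in $H^{1/2}$ implies uniform convergence of the integrals. We also have
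\begin{equation}\label{Kbounds}
0\leq\cK\leq\rho*|\bx|^{-1}.
\end{equation}
The first inequality holds because the Coulomb kernel is positive definite. For the second, note that $(f,(\rho*|\bx|^{-1}-\cK)f)=\sum_iR_i(f)$, where
\begin{equation*}
R_i(f):=\frac12\iint\frac{|u_i(\bx)\otimes f(\by)-f(\bx)\otimes u_i(\by)|^2}{|\bx-\by|}\,d\bx\, d\by\geq0 .
\end{equation*}
As $Z\alpha<2/\pi$, Kato's inequality now shows that $h_0:=T-\varphi-\cK$ is self-adjoint with form domain $H^{1/2}$. The next lemma is well known (see \cite{LSHF}, \cite{BLLS}, \cite{DSS}). It is the only consequence of minimality needed for Theorem~\ref{charge}.

\begin{lemma}[The HF-equations]\label{euler}
The orbitals can be chosen as eigenfunctions of $h_0$. Let $-\mu$ be the largest of their eigenvalues, and put
\begin{equation*}
W:=\varphi-\mu,\qquad h:=h_0+\mu=T-W-\cK .
\end{equation*}
Then $\mu\geq0$, the operator $h$ commutes with $\gamma$, and $h\leq0$ on the range of $\gamma$, while $h\geq0$ on its kernel.
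\end{lemma}

\begin{proof}
Let $\gamma_i=\gamma-|u_i\rangle\langle u_i|$, and let $f\in H^{1/2}$ be a unit vector with $\gamma_if=0$. Then
\begin{equation}\label{replace}
\mathcal{E}^{\rm HF}(\gamma_i+|f\rangle\langle f|)=\mathcal{E}^{\rm HF}(\gamma_i)+(f,h_0f)-R_i(f).
\end{equation}
The left side is minimal for $f=u_i$, and $R_i(f)\geq0=R_i(u_i)$. Hence $(f,h_0f)\geq(u_i,h_0u_i)$. Varying $f$ around $u_i$ shows that $h_0u_i$ lies in the range of $\gamma$, so we may take the $u_i$ to be eigenfunctions. The same inequality then gives $h_0\geq-\mu$ on the kernel of $\gamma$.

Finally, $h_0\leq\frac12|\bp|^2+\rho*|\bx|^{-1}$, and the last term vanishes at infinity. Thus for every $\varepsilon>0$ there is an $(N+1)$-dimensional space on which $h_0\leq\varepsilon$. This space contains a non-zero vector in the kernel of $\gamma$, so $-\mu\leq\varepsilon$.
\end{proof}

\subsection{Strategy and main estimates}

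Theorem~\ref{charge} follows from three estimates, which we prove in the order stated.

\begin{theorem}[Upper bound on the potential]\label{upper}
There is a constant $A\geq1$ such that $W(\bx)\leq A(1+|\bx|^{-4})$ for all $\bx\neq0$.
\end{theorem}

\begin{theorem}[Number of exterior electrons]\label{exterior}
For $0<r\leq1$ we have $M(r)\leq Cr^{-3}$ and $\mu M(r)\leq Cr^{-7}$.
\end{theorem}

\begin{theorem}[Lower bound on the potential]\label{lower}
There are constants $\beta$, $\delta$ and $D\leq1$ such that $\Phi_D(\bx)\geq\delta^2|\bx|^{-4}$ for all $|\bx|\geq\beta Z^{-1/3}$.
\end{theorem}

By the third estimate there are at most $Z$ electrons in the ball $B(0,D)$, and by the second there are at most $CD^{-3}$ outside it.

The idea behind the two potential bounds is as follows. Away from the nucleus $\Delta W=4\pi\rho$, and one expects $\rho$ to be of order $[W]_+^{3/2}$. The Laplacian of $b|\bx|^{-4}$ is $12b|\bx|^{-6}$, whereas its $3/2$-th power is $b^{3/2}|\bx|^{-6}$. So $b|\bx|^{-4}$ should be an upper barrier for large $b$ and a lower barrier for small $b$. Because $b$ is at our disposal, the constants relating $\rho$ to $W$ do not matter. Moreover, the relation is needed only near a point where the potential touches the barrier, and the contact itself controls the potential there. For the upper barrier a single trial function is enough. For the lower barrier we use the sum of the hydrogen eigenvalues.

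The barrier $|\bx|^{-4}$ is Sommerfeld's, and comparison with it is classical in TF-theory \cite{LSTF}. Upper bounds independent of the boundary data go back to Keller \cite{Keller} and Osserman \cite{Oss}. Maximum principles also underlie the uniform bounds in Thomas-Fermi-von Weizs\"acker theory \cite{BL}, \cite{Sol90}. The general plan of bounding the field from above, and then bounding the enclosed charge by means of a positive subsolution, appears in \cite{OAI}. There it is carried out with local TF-problems, sharp semiclassics and an outward continuation. Theorem~\ref{exterior} rests on the Benguria-Lieb multiplication by $|\bx|$ (see \cite{L}), in the exterior form used in \cite{Sol} and \cite{DS}. What the present paper adds is the two contact arguments of Section~\ref{away}, which work directly with the HF-equations, and the observation that Theorem~\ref{upper} suffices to close the exterior estimate.

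The three estimates also give the bound of \cite{DS} on the ionization energy, and the order of magnitude of the atomic radius.

\begin{theorem}[Ionization energy and radius]\label{ion}
Suppose that $N\geq Z$ and that a HF-minimizer with $N$ electrons exists. Then
\begin{equation*}
E^{\rm HF}(N-1,Z,\alpha)-E^{\rm HF}(N,Z,\alpha)\leq C ,
\end{equation*}
and $\delta^2r^{-3}\leq M(r)\leq Cr^{-3}$ whenever $\beta Z^{-1/3}\leq r\leq D$.
\end{theorem}

This applies to neutral atoms, since minimizers exist for $2\leq N<Z+1$ by \cite{DSS}. We do not recover the finer results of \cite{DS} that identify the TF-limit of the potential and of the radius.

\section{Prerequisites}

This section contains two mean value formulas and three inequalities of a standard type. We include the proofs.

\textit{Spherical means.} Newton's theorem says that $\langle|\cdot-\by|^{-1}\rangle_{\bx,s}=\min\{|\bx-\by|^{-1},s^{-1}\}$. Hence for $0<s<|\bx|$ and $0<r\leq\infty$
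\begin{equation}\label{newton}
\langle\Phi_r\rangle_{\bx,s}-\Phi_r(\bx)=\int_{|\by|<r}\Big[\frac{1}{|\bx-\by|}-\frac1s\Big]_+\rho(\by)\,d\by .
\end{equation}
In particular $\Phi_r$ and $W$ are subharmonic on $\R^3\setminus\{0\}$. Direct integration gives $\langle|\cdot|^{-4}\rangle_{\bx,s}=(|\bx|^2-s^2)^{-2}$, and therefore
\begin{equation}\label{barrier}
2s^2|\bx|^{-6}\leq\langle|\cdot|^{-4}\rangle_{\bx,s}-|\bx|^{-4}\leq4s^2|\bx|^{-6}
\qquad\text{for }0<s\leq|\bx|/2 .
\end{equation}

\textit{The Coulomb singularity.} In the subcritical case the following elementary bound can take the place of the Daubechies-Lieb-Yau inequality of \cite{SSS}.

\begin{lemma}\label{hydrogen}
There is a constant $\theta<1$ such that
\begin{equation*}
z\int\frac{\rho_\omega(\bx)}{|\bx-\by|}\,d\bx\leq\theta\Tr[T\omega]+Cz^2(\Tr\omega)^{1/3}
\end{equation*}
for all $0<z\leq Z$, all $\by\in\R^3$, and all finite rank operators $0\leq\omega\leq1$ with range in $H^{1/2}$. Here $\rho_\omega$ is the density of $\omega$.
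\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ such that $\theta:=\frac{\pi\kappa}{2}\frac{1+\varepsilon}{1-\varepsilon}<1$. Let $\Pi$ be the projection onto the momenta $|\bp|\leq(\varepsilon\alpha)^{-1}$, and let $\Pi^\perp=1-\Pi$. On the range of $\Pi$ we have $T\geq\varepsilon|\bp|^2/3$ by \eqref{symbol}. On the range of $\Pi^\perp$ we have $T\geq\alpha^{-1}|\bp|-\alpha^{-2}\geq(1-\varepsilon)\alpha^{-1}|\bp|$. For $V=z|\bx-\by|^{-1}$ the Cauchy-Schwarz inequality gives
\begin{equation*}
V\leq(1+\varepsilon)\Pi^\perp V\Pi^\perp+(1+\varepsilon^{-1})\Pi V\Pi .
\end{equation*}
By Kato's inequality and $z\leq\kappa/\alpha$, the first term is at most $\theta T\Pi^\perp$. Thus
\begin{equation*}
\theta T-V\geq\Pi\big(\tfrac13\theta\varepsilon|\bp|^2-(1+\varepsilon^{-1})V\big)\Pi .
\end{equation*}
The operator in parentheses is a non-relativistic hydrogen Hamiltonian. Its negative spectrum consists of eigenvalues $-Cz^2k^{-2}$ of multiplicity $qk^2$, $k\geq1$. Its $j$-th eigenvalue is therefore at least $-Cz^2j^{-2/3}$. Since $0\leq\Pi\omega\Pi\leq1$ and $\Tr[\Pi\omega\Pi]\leq\Tr\omega$, we conclude that
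\begin{equation*}
\Tr[(\theta T-V)\omega]\geq-Cz^2\int_0^{\Tr\omega}t^{-2/3}\,dt . \qedhere
\end{equation*}
\end{proof}

\textit{Localization of the HF-equations.} By \cite[Theorem 7.12]{LL}, for $f\in H^{1/2}$
\begin{equation}\label{kernel}
(f,Tf)=\iint J(\bx-\by)|f(\bx)-f(\by)|^2\,d\bx\, d\by,
\qquad
J(\bx)=\frac{K_2(|\bx|/\alpha)}{4\pi^2\alpha^3|\bx|^2}.
\end{equation}
The modified Bessel function $K_2(t)$ is positive, is $O(t^{-2})$ at zero, and decays exponentially. By scaling,
\begin{equation}\label{moments}
\int|\bx|^2J(\bx)\,d\bx\leq C,\qquad\int|\bx|^3J(\bx)\,d\bx\leq C\alpha .
\end{equation}
These two moments are all we need to handle the non-locality of $T$.

\begin{lemma}\label{local}
Let $r>0$, and let $\chi$ be a bounded real Lipschitz function that vanishes on $B(0,2r)$. Then
\begin{equation*}
\Tr[T\chi\gamma\chi]\leq\int\chi^2W\rho
+\iint\frac{\chi(\bx)^2|\gamma(\bx,\by)|^2}{|\bx-\by|}\,d\bx\, d\by
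+C\|\nabla\chi\|_\infty^2\Big(M(r)+\frac{N\alpha}{r}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Multiplication by $\chi$ preserves $H^{1/2}$. Expanding \eqref{kernel} gives the localization formula of Lieb and Yau \cite{LY},
\begin{equation*}
(\chi f,T\chi f)-\Real(\chi^2f,Tf)=\iint J(\bx-\by)(\chi(\bx)-\chi(\by))^2\Real\big(f(\bx)^*f(\by)\big)\,d\bx\, d\by .
\end{equation*}
The right side is at most $\int\Gamma|f|^2$, where $\Gamma(\bx)=\int J(\bx-\by)(\chi(\bx)-\chi(\by))^2\,d\by$. By \eqref{moments}, $\Gamma\leq C\|\nabla\chi\|_\infty^2$ everywhere. If $|\bx|\leq r$, only points with $|\bx-\by|\geq r$ contribute, and the third moment gives $\Gamma(\bx)\leq C\|\nabla\chi\|_\infty^2\alpha/r$. So $\int\Gamma\rho$ is bounded by the last term in the statement.

Now take $f=u_i$ and sum over $i$. By Lemma~\ref{euler}, $u_i$ is an eigenfunction of $h$ with non-positive eigenvalue. Hence $\sum_i\Real(\chi^2u_i,Tu_i)\leq\sum_i\Real(\chi^2u_i,(W+\cK)u_i)$, and the right side is the sum of the other two terms.
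\end{proof}

\textit{Multiplication by $|\bx|$.} We use the Benguria-Lieb argument in the following form.

\begin{lemma}\label{multiply}
Let $r>0$ and $\zeta\geq0$, and suppose that $\Phi_r(\bx)\leq\zeta/|\bx|+\mu/2$ for $|\bx|\geq2r$. Then
\begin{equation*}
M(3r)^2+\mu rM(3r)\leq C\Big(1+\zeta^2+\frac{M(r)}{r}+\frac{N\alpha}{r^2}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta(\bx)=\min\{1,[\,|\bx|/r-2\,]_+\}$ and $n=\int\eta^2\rho$, so that $n\geq M(3r)$. We apply Lemma~\ref{local} to $\chi=\eta\min\{|\bx|,L\}^{1/2}$ with $L\geq3r$, and drop the kinetic energy. Here $\|\nabla\chi\|_\infty^2\leq C/r$. We split the Coulomb integral in $W$, and the exchange integral, at $|\by|=r$. The assumption gives
\begin{equation*}
\int\chi^2(\Phi_r-\mu)\rho\leq(\zeta-\mu r)n .
\end{equation*}
For $|\by|<r$ we have $\chi(\bx)^2|\bx-\by|^{-1}\leq2\eta(\bx)^2$, so by \eqref{pair} this part of the exchange integral is at most $2n$. What remains is
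\begin{equation*}
\iint_{|\by|>r}\frac{\chi(\bx)^2\rho_2(\bx,\by)}{|\bx-\by|}\,d\bx\, d\by
\leq(\zeta+2-\mu r)n+\mathcal{R},
\qquad
\mathcal{R}:=C\Big(\frac{M(r)}{r}+\frac{N\alpha}{r^2}\Big).
\end{equation*}
Since $\rho_2\geq0$, we may insert a factor $\eta(\by)^2$ on the left and let $L\to\infty$. After symmetrization the left side becomes
\begin{equation*}
\frac12\iint\frac{|\bx|+|\by|}{|\bx-\by|}\,\eta(\bx)^2\eta(\by)^2\rho_2(\bx,\by)\,d\bx\, d\by\geq\tfrac12(n^2-n),
\end{equation*}
where we used the triangle inequality and \eqref{pair}. Thus $n^2+2\mu rn\leq(2\zeta+5)n+2\mathcal{R}$. It remains to use $2(2\zeta+5)n\leq n^2+(2\zeta+5)^2$.
\end{proof}

\section{Close to the nucleus}

Here we show that the nucleus is only partly screened up to a distance of order $Z^{-1/3}$. This is the boundary condition for the lower barrier. We also bound the factor $N\alpha$ in the localization error.

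\begin{lemma}\label{near}
We have $N\leq CZ$, and hence $N\alpha\leq C$. Moreover, there is a constant $\beta$ such that
\begin{equation*}
\varphi(\bx)\geq\frac{Z}{2|\bx|}\qquad\text{for }0<|\bx|\leq r_0:=\beta Z^{-1/3}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{Kbounds} and Lemma~\ref{euler}, $\Tr[(T-Z/|\bx|)\gamma]\leq\Tr[h\gamma]\leq0$. Lemma~\ref{hydrogen} with $z=Z$ and $\by=0$ then gives $(1-\theta)\Tr[T\gamma]\leq CZ^2N^{1/3}$. Using the same lemma with arbitrary $\by$, we obtain
\begin{equation}\label{hartree}
\big\|\rho*|\bx|^{-1}\big\|_\infty\leq CZN^{1/3}.
\end{equation}
In particular $N-M(3/Z)\leq3Z^{-1}\int\rho(\bx)|\bx|^{-1}d\bx\leq CN^{1/3}$. Lemma~\ref{multiply} with $r=1/Z$ and $\zeta=Z$ gives $M(3/Z)^2\leq C(Z^2+NZ)$. Together,
\begin{equation*}
N\leq C\big(N^{1/3}+Z+\sqrt{NZ}\big),
\end{equation*}
and so $N\leq CZ$. Now \eqref{hartree} yields $\varphi(\bx)\geq Z/|\bx|-CZ^{4/3}$, which proves the last assertion.
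\end{proof}

\section{Away from the nucleus}\label{away}

We now prove Theorems~\ref{upper}, \ref{exterior} and \ref{lower}.

\subsection{The upper barrier}

At a contact point the barrier leaves room for only a small fraction of an electron within one wavelength. We show that this is incompatible with all negative energy states of $h$ being occupied.

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose that the bound fails for some $A\geq1$. We derive a contradiction when $A$ is large. In this proof $C$ does not depend on $A$.

The continuous function $W-A|\bx|^{-4}$ tends to $-\infty$ at the origin and to $-\mu\leq0$ at infinity, and it exceeds $A$ somewhere. It therefore attains its maximum at a point $\bx_0\neq0$. With $r=|\bx_0|$ and $U=W(\bx_0)$ we have
\begin{equation}\label{touch}
U>A(1+r^{-4}),\qquad W(\bx)-U\leq A(|\bx|^{-4}-r^{-4})\quad\text{for all }\bx\neq0 .
\end{equation}
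Fix a radial function $g\in C_0^\infty(B(0,1);\C^q)$ with $\|g\|=1$, and set
\begin{equation*}
\ell=\|\nabla g\|\,U^{-1/2},\qquad f(\bx)=\ell^{-3/2}g\Big(\frac{\bx-\bx_0}{\ell}\Big),\qquad B=B(\bx_0,2\ell),\qquad m=\int_B\rho .
\end{equation*}
Then $\|f\|=1$ and $\|\nabla f\|^2=U\geq1$. By \eqref{touch}, $\ell\leq CA^{-1/2}\min\{1,r^2\}$, so $\ell\leq r/8$ for large $A$.

\textit{Step I. The mass $m$ is small.} By \eqref{newton}, \eqref{touch} and \eqref{barrier},
\begin{equation*}
\frac{m}{4\ell}\leq\langle W\rangle_{\bx_0,4\ell}-U\leq64A\ell^2r^{-6}.
\end{equation*}
Hence $m\leq CA\ell^3r^{-6}\leq CA^{-1/2}$. In particular we may assume that $m\leq1$.

\textit{Step II. The bound $\|hf\|\leq CU$.} Let $v(\bx)=\int_B\rho(\by)|\bx-\by|^{-1}d\by$, and write
\begin{equation*}
hf=Tf-\cK f+vf-(W+v)f .
\end{equation*}
By \eqref{symbol}, $\|Tf\|\leq\frac12\|\Delta f\|\leq CU$. Hardy's inequality gives $\||\cdot-\by|^{-1}f\|^2\leq4U$ for every $\by$. Minkowski's inequality then yields $\|vf\|\leq2mU^{1/2}\leq2U$. The Cauchy-Schwarz inequality and \eqref{pair} yield
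\begin{equation*}
\|\cK f\|^2\leq4U\int_{\R^3}\int_B|\gamma(\bx,\by)|^2\,d\by\, d\bx=4Um\leq4U^2 .
\end{equation*}

It remains to treat $W+v$, which is harmonic in $B$. On $B$ we have $|\bx|\geq r/2$, so $W\leq16U$ by \eqref{touch}. The mean of $W$ over $B$ is at least $U>0$ by subharmonicity. Hence the mean of $|W|=2[W]_+-W$ over $B$ is at most $32U$. The mean of $v$ over $B$ is at most $Cm/\ell\leq CU$. The mean value property on balls of radius $\ell$ now gives $|W+v|\leq CU$ on $B(\bx_0,\ell)$, which contains the support of $f$.

\textit{Step III. The mass $m$ is not small.} Since $|f|^2$ is radial about $\bx_0$, subharmonicity gives $(f,Wf)\geq U$. With \eqref{symbol} and $\cK\geq0$ we get
\begin{equation*}
(f,hf)\leq\tfrac12\|\nabla f\|^2-U=-\tfrac12U .
\end{equation*}
On the other hand $\|\gamma f\|^2=\sum_i|(u_i,f)|^2\leq m$. By Lemma~\ref{euler} and Step II,
\begin{equation*}
(f,hf)=(\gamma f,hf)+\big((1-\gamma)f,h(1-\gamma)f\big)\geq-\|\gamma f\|\,\|hf\|\geq-CUm^{1/2}.
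\end{equation*}
Thus $m\geq1/C$, which contradicts Step I for large $A$.
\end{proof}

\subsection{The number of exterior electrons}

Lemma~\ref{multiply} requires a bound on $\Phi_r$, and Theorem~\ref{upper} only bounds the smaller function $\varphi$. We compare the two on a sphere much smaller than $|\bx|=r$. The exterior electrons then contribute only a small multiple of $M(r)$ to $\zeta$.

\begin{proof}[Proof of Theorem~\ref{exterior}]
Let $0<r\leq1$ and $0<\varepsilon\leq1/2$. On the sphere $|\bx|=\varepsilon r$, Theorem~\ref{upper} gives
\begin{equation*}
\Phi_r(\bx)=\varphi(\bx)+\int_{|\by|>r}\frac{\rho(\by)}{|\bx-\by|}\,d\by
\leq S:=\mu+2A(\varepsilon r)^{-4}+\frac{2M(r)}{r}.
\end{equation*}
As $\Phi_r$ is subharmonic and vanishes at infinity, the maximum principle shows that $\Phi_r(\bx)\leq\varepsilon rS/|\bx|$ for $|\bx|\geq\varepsilon r$. So Lemma~\ref{multiply} applies with $\zeta=2A(\varepsilon r)^{-3}+2\varepsilon M(r)$. Using $N\alpha\leq C$ and $M(r)/r\leq\varepsilon^2M(r)^2+(\varepsilon r)^{-2}$, we find
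\begin{equation}\label{recursion}
M(3r)^2+\mu rM(3r)\leq C\varepsilon^2M(r)^2+C(\varepsilon r)^{-6},
\end{equation}
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon^2\leq54^{-2}$. Then
\begin{equation*}
(3r)^3M(3r)\leq\tfrac12r^3M(r)+C\qquad\text{for }0<r\leq1 .
\end{equation*}
The number $\Lambda=\sup_{0<r\leq3}r^3M(r)$ is finite because $M\leq N$, and it satisfies $\Lambda\leq\Lambda/2+C$. This proves the first bound. Inserting it into \eqref{recursion}, with $r/3$ in place of $r$, gives the second.
\end{proof}

\subsection{The lower barrier}

By \eqref{newton}, the amount by which a spherical mean of the potential exceeds its value at the center is at most
\begin{equation*}
P(\bx,s):=\int_{B(\bx,s)}\frac{\rho(\by)}{|\bx-\by|}\,d\by .
\end{equation*}
The next lemma is an averaged form of the inequality $\rho\leq C[W]_+^{3/2}$.

\begin{lemma}\label{density}
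There is a constant $c_0$ with the following property. Let $0<r=|\bx_0|\leq1$ and $0<s\leq r/4$. If $W\leq U$ on $B(\bx_0,2s)$, where $1\leq U\leq c_0Z/s$, then
\begin{equation*}
P(\bx_0,s)\leq C\big(U^{3/2}s^2+U^{-1}s^{-3}r^{-3}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\chi(\bx)=\min\{1,[\,2-|\bx-\bx_0|/s\,]_+\}$, and put
\begin{equation*}
\omega=\chi\gamma\chi,\qquad I=\int\frac{\chi(\bx)^2\rho(\bx)}{|\bx-\bx_0|}\,d\bx<\infty .
\end{equation*}
Then $0\leq\omega\leq1$, $P(\bx_0,s)\leq I$ and $\Tr\omega\leq2sI$.

We bound the exchange term by the ground state energy of hydrogen, as in \cite{FLSS}. For $z=1$ and projections of rank one, Lemma~\ref{hydrogen} says that $|\cdot-\by|^{-1}\leq\theta T+C$. We apply this to the columns of $\chi(\cdot)\gamma(\cdot,\by)$ and integrate over $\by$. Since the orbitals are orthonormal, the result is
\begin{equation*}
\iint\frac{\chi(\bx)^2|\gamma(\bx,\by)|^2}{|\bx-\by|}\,d\bx\, d\by\leq\theta\Tr[T\omega]+C\Tr\omega .
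\end{equation*}
As $\chi$ vanishes on $B(0,r/2)$, we can use Lemma~\ref{local} with $r/4$ in place of $r$. By Theorem~\ref{exterior} and $N\alpha\leq C$ it gives
\begin{equation*}
(1-\theta)\Tr[T\omega]\leq(U+C)\Tr\omega+Cs^{-2}r^{-3}\leq CUsI+Cs^{-2}r^{-3}.
\end{equation*}
Combining this with Lemma~\ref{hydrogen}, we find a constant $C_1$ such that for all $0<z\leq Z$
\begin{equation*}
zI\leq C_1UsI+Cs^{-2}r^{-3}+Cz^2(sI)^{1/3}.
\end{equation*}
With $c_0=1/(2C_1)$ the choice $z=2C_1Us$ is allowed. It leads to
\begin{equation*}
I\leq CU^{-1}s^{-3}r^{-3}+CUs^{4/3}I^{1/3},
\end{equation*}
and by Young's inequality the last term is at most $\frac12I+CU^{3/2}s^2$.
\end{proof}

We use this lemma twice at the contact point. The first application shows that the potential is small on a whole ball around that point. The second shows that this ball then contains too little charge for contact to occur.

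\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\beta$ and $r_0$ be as in Lemma~\ref{near}. Put $D=\delta^5$, where $0<\delta\leq1/16$ and $\delta^2\leq\beta^3/16$. We shall take $\delta$ small, and the constants in this proof do not depend on it. By Lemma~\ref{near},
\begin{equation}\label{collar}
\Phi_D(\bx)\geq\varphi(\bx)\geq\tfrac1{16}\beta^3|\bx|^{-4}\geq\delta^2|\bx|^{-4}
\qquad\text{for }r_0/2\leq|\bx|\leq r_0 .
\end{equation}
Suppose that $\Phi_D-\delta^2|\bx|^{-4}$ is negative somewhere in $\{|\bx|\geq r_0/2\}$. Being continuous and zero at infinity, it attains a minimum $-\lambda<0$ over this set at a point $\bx_0$. Let $r=|\bx_0|$. By \eqref{collar}, $r>r_0$. For $|\bx|>D$ the function is smooth with Laplacian $-12\delta^2|\bx|^{-6}<0$, so $r\leq D$. Thus
\begin{equation}\label{range}
r^{-3}\leq\beta^{-3}Z\qquad\text{and}\qquad r\leq\delta^5 .
\end{equation}
On the closed ball of radius $r/2$ about $\bx_0$, the function $\Psi=\Phi_D+\lambda$ is subharmonic and satisfies $\Psi\geq W$. It also satisfies $\Psi\geq\delta^2|\bx|^{-4}$ there, with equality at $\bx_0$. By \eqref{barrier} and \eqref{newton},
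\begin{equation}\label{contact}
2\delta^2s^2r^{-6}\leq\langle\Psi\rangle_{\bx_0,s}-\delta^2r^{-4}\leq P(\bx_0,s)
\qquad\text{for }0<s\leq r/2 .
\end{equation}
In both applications of Lemma~\ref{density} below we have $U\geq\delta^2r^{-4}\geq1$ and $Us\leq C\delta r^{-3}$. By \eqref{range}, the condition $Us\leq c_0Z$ therefore holds for small $\delta$.

\textit{Step I. The potential is small near $\bx_0$.} By Theorem~\ref{upper}, $W\leq17Ar^{-4}$ on $B(\bx_0,r/2)$. Lemma~\ref{density} with $U=17Ar^{-4}$ and $s=4\delta r$, together with \eqref{range}, gives
\begin{equation*}
P(\bx_0,4\delta r)\leq C(\delta^2+\delta^{-3}r^2)r^{-4}\leq C\delta^2r^{-4}.
\end{equation*}
Since $P$ is increasing in $s$, \eqref{contact} shows that the mean of $\Psi$ over $B(\bx_0,4\delta r)$ is at most $C\delta^2r^{-4}$. On the concentric ball of half the radius, a positive subharmonic function is at most $8$ times this mean. So there is a constant $C_2\geq1$ with
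\begin{equation*}
W\leq\Psi\leq C_2\delta^2r^{-4}\qquad\text{on }B(\bx_0,2\delta r).
\end{equation*}

\textit{Step II. Contradiction.} We apply Lemma~\ref{density} again, now with $U=C_2\delta^2r^{-4}$ and $s=\delta r$. With \eqref{contact} and \eqref{range} we obtain
\begin{equation*}
2\delta^4r^{-4}\leq P(\bx_0,\delta r)\leq C(\delta^5+\delta^{-5}r^2)r^{-4}\leq C\delta^5r^{-4}.
\end{equation*}
This is false if $\delta$ is a sufficiently small constant.
\end{proof}

\section{Proofs of Theorems~\ref{charge} and \ref{ion}}

\begin{proof}[Proof of Theorem~\ref{charge}]
By Theorem~\ref{lower},
\begin{equation*}
Z-N+M(D)=\lim_{|\bx|\to\infty}|\bx|\,\Phi_D(\bx)\geq0 .
\end{equation*}
Hence $N\leq Z+M(D)\leq Z+CD^{-3}$ by Theorem~\ref{exterior}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ion}]
Let $r_0\leq r\leq D$. Since $\Phi_r\geq\Phi_D$ and $N\geq Z$, Newton's theorem and Theorem~\ref{lower} give
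\begin{equation*}
M(r)\geq Z-N+M(r)=r\langle\Phi_r\rangle_{0,r}\geq\delta^2r^{-3}.
\end{equation*}
The upper bound on $M(r)$ is in Theorem~\ref{exterior}.

Now let $u_i$ be an orbital with $h_0u_i=-\mu u_i$. Formula \eqref{replace} with $f=u_i$ shows that
\begin{equation*}
E^{\rm HF}(N-1,Z,\alpha)\leq\mathcal{E}^{\rm HF}(\gamma_i)=E^{\rm HF}(N,Z,\alpha)+\mu ,
\end{equation*}
so it suffices to bound $\mu$. If $r_0\leq D$, then $M(D)\geq\delta^2D^{-3}$, and Theorem~\ref{exterior} gives $\mu\leq C\delta^{-2}D^{-4}$. Otherwise $Z\leq(\beta/D)^3$. In that case \eqref{Kbounds} and Lemma~\ref{hydrogen} give $\mu\leq(u_i,(Z/|\bx|-T)u_i)\leq CZ^2\leq C$.
\end{proof}

\begin{remark}
The proof also covers $\alpha=0$, that is, $T=-\frac12\Delta$ with orbitals in $H^1$. Lemma~\ref{hydrogen} then holds with $\theta=1/2$ directly from the spectrum of hydrogen, and in the proof of Lemma~\ref{local} one takes $\Gamma=|\nabla\chi|^2$. Nothing else changes. For $Z\geq1$ this gives the bounds of \cite{Sol} on the excess charge and the ionization energy in non-relativistic Hartree-Fock theory.
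\end{remark}

\begin{thebibliography}{99}

\bibitem{BLLS} V. Bach, E. H. Lieb, M. Loss and J. P. Solovej, \emph{There are no unfilled shells in unrestricted Hartree-Fock theory}, Phys. Rev. Lett. \textbf{72} (1994), 2981--2983.

\bibitem{BL} R. Benguria and E. H. Lieb, \emph{The most negative ion in the Thomas-Fermi-von Weizs\"acker theory of atoms and molecules}, J. Phys. B \textbf{18} (1985), 1045--1059.

\bibitem{DS} A. Dall'Acqua and J. P. Solovej, \emph{Excess charge for pseudo-relativistic atoms in Hartree-Fock theory}, Doc. Math. \textbf{15} (2010), 285--345.

\bibitem{DSS} A. Dall'Acqua, T. \O stergaard S\o rensen and E. Stockmeyer, \emph{Hartree-Fock theory for pseudorelativistic atoms}, Ann. Henri Poincar\'e \textbf{9} (2008), 711--742.

\bibitem{FS} C. L. Fefferman and L. A. Seco, \emph{Asymptotic neutrality of large ions}, Comm. Math. Phys. \textbf{128} (1990), 109--130.

\bibitem{FLSS} R. L. Frank, E. H. Lieb, R. Seiringer and H. Siedentop, \emph{M\"uller's exchange-correlation energy in density-matrix-functional theory}, Phys. Rev. A \textbf{76} (2007), 052517.

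\bibitem{FNV} R. L. Frank, P. T. Nam and H. Van Den Bosch, \emph{A short proof of the ionization conjecture in M\"uller theory}, arXiv:1807.11690 (2018).

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Classics in Mathematics, Springer, Berlin, 1995.

\bibitem{Kehle} C. Kehle, \emph{The maximal excess charge for a family of density-matrix-functional theories including Hartree-Fock and M\"uller theories}, J. Math. Phys. \textbf{58} (2017), 011901.

\bibitem{Keller} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem{L} E. H. Lieb, \emph{Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A \textbf{29} (1984), 3018--3028.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, second edition, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{LSHF} E. H. Lieb and B. Simon, \emph{The Hartree-Fock theory for Coulomb systems}, Comm. Math. Phys. \textbf{53} (1977), 185--194.

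\bibitem{LSTF} E. H. Lieb and B. Simon, \emph{The Thomas-Fermi theory of atoms, molecules and solids}, Adv. Math. \textbf{23} (1977), 22--116.

\bibitem{LY} E. H. Lieb and H.-T. Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. \textbf{118} (1988), 177--213.

\bibitem{OAI} OpenAI, \emph{Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Oss} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

\bibitem{SeSiSo} L. A. Seco, I. M. Sigal and J. P. Solovej, \emph{Bound on the ionization energy of large atoms}, Comm. Math. Phys. \textbf{131} (1990), 307--315.

\bibitem{Sol90} J. P. Solovej, \emph{Universality in the Thomas-Fermi-von Weizs\"acker model of atoms and molecules}, Comm. Math. Phys. \textbf{129} (1990), 561--598.

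\bibitem{Sol91} J. P. Solovej, \emph{Proof of the ionization conjecture in a reduced Hartree-Fock model}, Invent. Math. \textbf{104} (1991), 291--311.

\bibitem{Sol} J. P. Solovej, \emph{The ionization conjecture in Hartree-Fock theory}, Ann. of Math. (2) \textbf{158} (2003), 509--576.

\bibitem{SSS} J. P. Solovej, T. \O stergaard S\o rensen and W. L. Spitzer, \emph{Relativistic Scott correction for atoms and molecules}, Comm. Pure Appl. Math. \textbf{63} (2010), 39--118.

\end{thebibliography}

\end{document}
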